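# Limits to the influence of nonstoichiometry and iron doping on the absorption edge of KNbO₃

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Potassium niobate is a ferroelectric perovskite whose use in nonlinear optics depends on its transparency. Its calculated band gap is indirect [1]. Milata, Wójcik and Zieleniec [2] found that reduced crystals turn blue and absorb at 1.10 eV, and that 0.02 at.% of iron removes this band. They also concluded that reduction narrows the energy gap, by up to 0.14 eV.

Such gap values come from extrapolating the absorption edge [3], and absorption below the gap is known to distort the extrapolation. Baseline corrections have been proposed [4,5], and large errors have been demonstrated for thick oxide plates [6]. These studies do not say how far a given number of defects can really move an edge.

Eigenvalue interlacing [7] limits the motion of energy levels, but not the change of transition strengths. The coherent potential method [8] treats both, but only approximately and for random defects. The closest rigorous results concern the conductivity in the limits of weak and strong disorder [9], and differences of Schrödinger semigroups [10]. The estimates in [10] do not depend on the height of a repulsive potential, but they depend on its attractive part and do not concern optical spectra.

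The aim of this work is to bound the change of the whole one-electron absorption spectrum in terms of the defect concentration alone. The bounds hold for any band structure and for any strength and arrangement of short-range defects. The spectrum averaged over an energy window changes at most linearly with concentration. At a sharp photon energy the integrated absorption changes at most as the square root of concentration. Both orders are optimal. I know of no earlier bound of this kind. The results are then applied to the crystals of [2]. No new measurements are reported.

## 2. Theory

### *2.1 Crystal with defects*

Consider $N$ cells with finitely many orbitals in each. The host Hamiltonian $H_0$ has no levels in the gap $(E_V,E_C)$, whose width is $E_G$. It need not be periodic. The crystal with defects is described by

$$H=H_0+V,\qquad \operatorname{rank}V\le k=\kappa N. \tag{1}$$

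Thus $\kappa$ can be taken as the number of perturbed orbitals per cell. The size and sign of $V$ are arbitrary. A missing orbital is the limit of a large on-site energy. Clusters and planar faults are included.

I use the classical counting rule [7]: *in any interval, the numbers of levels of $H$ and $H_0$ differ by at most $k$.* To see this, take the spectral subspace of $H$ for an interval with centre $c$ and intersect it with $\ker V$. At most $k$ dimensions are lost, and $(H_0-c)\psi=(H-c)\psi$ on what remains. The min–max principle for $(H_0-c)^2$ gives one inequality, and exchanging $H$ and $H_0$ gives the other. In particular, $H$ has $m\le k$ levels in the host gap.

Levels at or below $E_V$ are full, and those at or above $E_C$ are empty. Gap levels have arbitrary occupations $0\le\nu\le1$, so every degree of compensation is allowed.

### *2.2 Light absorption*

Light couples through Hermitian operators $M_j$, the same in both crystals, with $\sum_jM_j^2\le\mu$. For direct transitions $M$ is the velocity, which on-site defects do not alter. For indirect transitions the $M_j$ are effective photon–phonon vertices, and phonon energies are neglected. The integrated absorption per cell is

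$$F(E)=\frac1N\sum_{0<E_f-E_i\le E}\nu_i(1-\nu_f)\sum_j|\langle f|M_j|i\rangle|^2, \tag{2}$$

with the exact eigenstates of $H$. Up to a constant and the refractive index, $dF/dE$ is $E\alpha(E)$, where $\alpha$ is the absorption coefficient. The index 0 will denote the host.

For a reference energy $E_r\le E_G$ and a window width $\tau$, define

$$Z(\tau)=\int\min\{1,e^{-(E-E_r)/\tau}\}\,dF(E)=\int_0^\infty e^{-s}F(E_r+s\tau)\,ds. \tag{3}$$

This quantity includes impurity bands and tails. The exponential weight is that of the van Roosbroeck–Shockley relation [11], but here $\tau$ is a free parameter.

**Theorem 1.** Let $0<\tau\le E_G/4$ and $q=e^{-(E_G-E_r)/\tau}$. Then

$$-\tfrac72\,q\,\kappa\mu\;\le\;Z-Z_0\;\le\;\left(1+\tfrac52q\right)\kappa\mu. \tag{4}$$

In particular, $|Z-Z_0|\le\frac72\kappa\mu$. The constant $7/2$ cannot be replaced by a number below 1.

**Corollary.** Suppose that the spectrum is displaced downwards by $\delta\ge0$, possibly with extra absorption, so that $F(E)\ge F_0(E+\delta)$ for all $E$. Put $L_0=\int e^{-(E-E_G)/\tau}dF_0$ and $\varepsilon=\kappa\mu/L_0$. If $\tau\le E_G/4$ and $\varepsilon<1$, then

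$$\delta\le\tau\ln\frac{1+\frac52\varepsilon}{1-\varepsilon}. \tag{5}$$

For an edge $dF_0/dE\propto(E-E_G)^n$, counting gap levels gives only $\delta=O(\kappa^{1/(n+1)})$, by (7) below. For the allowed, forbidden and indirect edges fitted in [2], this means $\kappa^{2/3}$, $\kappa^{2/5}$ and $\kappa^{1/3}$. Formula (5) gives $O(\kappa)$ in every case.

**Theorem 2.** Suppose that $F_0(E+s)-F_0(E)\le\sigma s+\kappa\mu$ for all $E$ and all $s\ge0$. (The last term allows for the discreteness of a finite crystal.) Then, for $0<\tau\le E_G/4$,

$$|F(E_G+\tau)-F_0(E_G+\tau)|\le74\sqrt{\kappa\mu\sigma\tau}+632\,\kappa\mu. \tag{6}$$

The exponent $1/2$ of $\kappa$ cannot be increased.

### *2.3 Derivation*

**Transitions involving gap levels.** Write $F=F_b+F_d$, where $F_d$ contains all transitions that begin or end on a gap level. A level with occupation $\nu$ contributes at most $\nu\mu/N$ as an initial state and at most $(1-\nu)\mu/N$ as a final state. Hence

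$$0\le F_d\le m\mu/N\le\kappa\mu,\qquad\text{and}\qquad F=F_d\ \text{ below }E_G. \tag{7}$$

**Band transitions.** Let $\beta=1/\tau+it$ with real $t$, and put

$$G_c=e^{-\beta(H-E_C)}\mathbf 1(H\ge E_C),\qquad G_v=e^{-\beta(E_V-H)}\mathbf 1(H\le E_V).$$

Both operators have norm at most 1, and

$$L(\beta):=\int e^{-\beta(E-E_G)}dF_b=\frac1N\sum_j\operatorname{Tr}(M_jG_cM_jG_v).$$

With $\Delta_c=G_c-G_c^0$ and $\Delta_v=G_v-G_v^0$, we obtain

$$N[L(\beta)-L_0(\beta)]=\operatorname{Tr}\Big(\Delta_c\sum_jM_jG_vM_j\Big)+\operatorname{Tr}\Big(\Delta_v\sum_jM_jG_c^0M_j\Big). \tag{8}$$

Each sum over $j$ has norm at most $\mu$. For real $\beta$, each sum is also positive semidefinite.

**Lemma.** For $\tau\le E_G/4$, the trace norms of $\Delta_c$ and $\Delta_v$ are each at most $4k\tau|\beta|$. For $t=0$ they are each at most $\frac32k+m$.

*Proof.* The integration of a low-rank resolvent difference is a standard device [12]. What is needed here is an estimate independent of $V$, although $V$ may put levels anywhere in the gap.

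It suffices to treat $\Delta_c$, since $H\to-H$ exchanges the two cases. Set $E_C=0$, and let $P$ project onto the levels of $H$ outside the gap. Since $PG_c=G_c$,

$$\Delta_c=P\Delta_c-(1-P)G_c^0.$$

The last term has trace norm at most $m$.

For $0<R<E_G$, let $\Gamma$ consist of the half-lines $u\pm iR$, $u\ge0$, joined by the left semicircle $|z|=R$. Then

$$P\Delta_c=\frac1{2\pi i}\int_\Gamma e^{-\beta z}X(z)\,dz,\qquad X=P(z-H)^{-1}-P(z-H_0)^{-1}.$$

The factor $P$ removes the poles in the gap. Moreover, $X=P(z-H)^{-1}V(z-H_0)^{-1}$ has rank at most $k$.

Suppose that the numbers $1/(z-E)$, for all real $E$ outside the gap, lie in a disc of diameter $d(z)$. Subtracting the centre of the disc from both resolvents shows that $\|X\|\le d$. Therefore

$$\|P\Delta_c\|_1\le\frac k{2\pi}\int_\Gamma|e^{-\beta z}|\,d(z)\,|dz|. \tag{9}$$

The map $E\mapsto1/(z-E)$ takes the real axis to a circle of diameter $1/|\operatorname{Im}z|$. On the half-lines we may thus take $d=1/R$. On the semicircle there are two cases.

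- The gap is seen from $z$ at an angle of at least $\pi/2$. By the inscribed angle theorem, the image of its complement is at most half of the circle. This arc lies in the disc having its chord as diameter, and the chord has length $E_G/(|z||z+E_G|)\le1/[R(1-R/E_G)]$.
- The angle is acute. Then $|\operatorname{Re}z|<R^2/E_G$, so $|\operatorname{Im}z|\ge R(1-R/E_G)$.

In both cases $d=1/[R(1-R/E_G)]$ is sufficient.

For $t=0$, choose $R=\tau\ln2$. At $z=-Re^{i\theta}$, $|\theta|\le\pi/2$, we have $|e^{-\beta z}|=2^{\cos\theta}\le1+\cos\theta$. The right side of (9) is then at most

$$k\left[\frac{1/2+1/\pi}{1-(\ln2)/4}+\frac1{\pi\ln2}\right]<\tfrac32k.$$

For general $t$, choose $R=1/|\beta|\le\tau$. The semicircle contributes at most $2ek/3$, and the half-lines at most $ek\tau|\beta|/\pi$. Adding $m\le k$ and using $\tau|\beta|\ge1$ gives less than $4k\tau|\beta|$. ∎

**Proof of Theorem 1.** Take $t=0$. Let $g(E)$ equal 1 in the gap and $e^{-s/\tau}$ at distance $s$ from it. Each set $\{g>a\}$, $0<a<1$, is an interval. Integrating the counting rule over $a$ gives

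$$|\operatorname{Tr}g(H)-\operatorname{Tr}g(H_0)|=|\operatorname{Tr}(\Delta_c+\Delta_v)+m|\le k.$$

Let $T_+$ be the sum of the positive eigenvalues of $\Delta_c$ and $\Delta_v$, and $T_-$ the sum of the moduli of their negative eigenvalues. We have just shown that $-k-m\le T_+-T_-\le k-m$. The Lemma gives $T_++T_-\le3k+2m$. Hence

$$T_+\le2k+\tfrac12m\le\tfrac52k,\qquad T_-\le2k+\tfrac32m\le\tfrac72k.$$

By (8), $-\mu T_-\le N(L-L_0)\le\mu T_+$. Finally, $Z_0=qL_0$, and (7) gives $0\le Z-qL\le\kappa\mu$. This proves (4).

For the last statement, take two flat bands at $E_V$ and $E_C$, with $M$ coupling their states in pairs and $\mu=1$. Put $E_r=E_G$. Raising $k$ conduction levels without limit lowers $Z$ by an amount tending to $\kappa$. ∎

**Proof of the Corollary.** Choose $E_r=E_G-\delta$. By (3), $Z\ge L_0$, while $Z_0=qL_0$ with $q=e^{-\delta/\tau}$. Inequality (4) gives $1-q\le(1+\frac52q)\varepsilon$, which is (5). ∎

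**Proof of Theorem 2.** I use Esseen's smoothing argument [13]. Put

$$\varphi(u)=e^{-u/\tau}(F_b-F_0)(E_G+u),\qquad\Omega=\sup|\varphi|.$$

The function $\varphi$ vanishes for $u<0$. Its Fourier transform is $[L(\beta)-L_0(\beta)]/\beta$, which has modulus at most $8\kappa\mu\tau$ by (8) and the Lemma.

Let $0<h\le\tau/10$ and $T=32/(\pi h)$. The Fejér kernel $K(s)=(1-\cos Ts)/(\pi Ts^2)$ has unit mass, of which at most $1/8$ lies outside $[-h,h]$. Its transform is $(1-|t|/T)_+$. Hence

$$|\varphi*K|\le\frac{8\kappa\mu\tau T}{2\pi}\le\frac{13\kappa\mu\tau}{h}.$$

Put $\eta=2\sigma h+\kappa\mu$, and consider a point $u_0$ with $|\varphi(u_0)|=p>1.25\eta$. We use the monotonicity of $F_b$ and the hypothesis on $F_0$.

- If $\varphi(u_0)>0$, then $\varphi\ge0.8p-\eta$ on $[u_0,u_0+2h]$.
- If $\varphi(u_0)<0$, then $\varphi\le-(p-\eta)$ on $[u_0-2h,u_0]$.

Evaluating $\varphi*K$ at the midpoint of the interval gives

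$$\tfrac78(0.8p-\eta)-\tfrac18\Omega\le13\kappa\mu\tau/h.$$

Letting $p\to\Omega$ yields $\Omega\le2\eta+23\kappa\mu\tau/h$. This also holds if no such point $u_0$ exists. With $h=\min\{\tau/10,\sqrt{\kappa\mu\tau/\sigma}\}$ we get $\Omega\le27\sqrt{\kappa\mu\sigma\tau}+232\kappa\mu$. The left side of (6) is at most $e\Omega+\kappa\mu$, which proves (6).

To show optimality, take as conduction states the plane waves $\theta_j=2\pi j/\ell$, $j=1,\dots,\ell$, on a ring of $\ell$ sites. Their energies are $E_C+\tau(1-\cos\theta_j)/2$. Couple each with unit strength to its own valence level, placed so that the transition energy is $E_G+\tau+j\pi\tau/(4\ell^2)$. Take $N=\ell^2$, with all other levels optically inactive. Then $\mu=1$, $\sigma\tau=4/\pi$ and $F_0(E_G+\tau)=0$.

Now reverse the sign of one bond of the ring, so that $k=2$. The new eigenstates are the plane waves $\theta_j-\pi/\ell$. The squared overlap of each with the old state $j$ is $[\ell\sin(\pi/2\ell)]^{-2}\ge4/\pi^2$.

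At least $\ell/3-2$ values of $j$ satisfy $\pi/6+\pi/\ell\le\theta_j\le5\pi/6$. For these the new level is lower by at least $\pi\tau/(4\ell)$, so the transition energy becomes at most $E_G+\tau$. Thus, for large $\ell$,

$$F(E_G+\tau)\ge\frac{4(\ell/3-2)}{\pi^2\ell^2}\ge0.08\sqrt{\kappa\mu\sigma\tau},\qquad\kappa=2/\ell^2\to0.\qquad∎$$

## 3. Discussion

The theorems are general, but numerical values require a model of the host. In a $d^0$ perovskite each of the three $t_{2g}$ orbitals forms, with the oxygen $p_\pi$ orbitals, a nearly two-dimensional set of bands [14]. I treat these three channels as equivalent and take the colourless crystal A of [2] as the host, with $E_G\ge3.0$ eV. The following inputs are assumed.

(a) In each channel, both bands bordering the gap disperse no faster than a parabola of mass $0.3m_e$. With lattice constant 0.40 nm, each has at least $\rho s$ levels per cell within a distance $s$ of its edge, where $\rho=0.10$ eV⁻¹. This holds for $s$ up to 7.8 eV or until the band is exhausted by the bounding parabola.

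(b) The upper valence band lies on average at most 0.75 eV below $E_V$.

(c) The indirect matrix element is constant in the host, as the usual edge law assumes. This corresponds to $M_r=|c,r\rangle\langle v,r|+\text{h.c.}$ for the Wannier states of each cell and channel, so $\mu=1$.

Under (c), $L_0=3z_cz_v$, where $z_c$ and $z_v$ are the band averages of $e^{-s/\tau}$. At $\tau=0.75$ eV, assumption (a) gives $z_c\ge0.075$. Assumption (b) and Jensen's inequality give $z_v\ge e^{-1}$. Therefore

$$L_0\ge0.0827. \tag{10}$$

The levels themselves obey a separate, classical limit. Narrowing the gap by displacing the bands through $\delta$ brings at least $3\rho\delta$ levels per cell into the host gap. The counting rule then requires

$$\delta\le\kappa/(3\rho). \tag{11}$$

Inequality (11) leaves open that altered wave functions could imitate a displaced spectrum. That possibility is limited by (5).

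### 3.1 Reduced crystals

In KNbO$_{3-y}$, let a vacancy perturb its own two $p_\pi$ orbitals and the two $t_{2g}$ orbitals bonded to it on each neighbouring Nb ion. Then $\kappa=6y$.

The value of $y$ was not measured in [2], but the compensation experiment limits it. The blue crystal B and the iron-doped crystal D were homogenized at the same temperature, and D has no 1.10 eV band. In the scheme of [2], one iron complex accepts the two electrons of one vacancy. Assume that B and D have the same $y$, and that the iron fraction $x$ in D does not exceed that of the melt. Then

$$y\le x\le2.3\times10^{-4}. \tag{12}$$

For crystal B this gives $\varepsilon\le0.0167$. The resulting limits are listed in Table 1.

Table 1. Reported narrowing of the indirect gap and upper limits in the stated model.

| crystal | reported [2] | band displacement, eq. (11) | spectral displacement, eq. (5) |
|---|---|---|---|
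| B, blue | 0.10 eV | ≤ 0.005 eV | ≤ 0.044 eV |
| C, navy blue | 0.14 eV | 0.14 eV requires $y\ge7\times10^{-3}$ | 0.14 eV requires $y\ge7.6\times10^{-4}$ |
| D, Fe-doped | not determined | ≤ 0.010 eV | ≤ 0.093 eV |

Within this model, two conclusions of [2] cannot both hold. Vacancies dilute enough to be compensated by the iron cannot displace the bands by 0.10 eV, and they cannot displace the indirect spectrum by that amount either.

The second statement needs Theorem 1. For a cosine valence band of mean depth 0.75 eV, the elementary estimate (7) would still allow about 0.15 eV. The conclusion also survives if the polar distortion isolates one channel and every vacancy acts on it. Then $\kappa=3y$ for that channel, and the two limits for B become 0.007 eV and 0.065 eV.

The published intercepts give further evidence, which is suggestive only. A displaced edge would move the intercepts for all exponents equally. For $n=3/2$ and $n=2$, they move by 0.06 and 0.10 eV in B, and by 0.11 and 0.14 eV in C.

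The tangent to $Y^{1/n}$ at an energy $E_*$, where $Y$ is the plotted absorption, meets the axis at $E_*-nw$ with $w=Y/Y'$ [15]. The values $E_*=3.245$ eV and $w=0.12$ eV reproduce all three gaps reported for A (3.19, 3.06 and 3.01 eV) to within 0.005 eV. The same reading gives $w=0.18\pm0.02$ eV for B and $0.16\pm0.02$ eV for C, the errors being those of rounding.

This points to a broader foot of the edge. Transmission through a polished plate probes just this weakly absorbing region [6], and F-centre bands at 2.7–3.1 eV have been calculated for KNbO₃ [16].

### 3.2 Crystals doped with iron

An iron–vacancy complex perturbs the six orbitals listed above and the third $t_{2g}$ orbital of the iron. For crystal D this gives $\kappa\le7x+6y\le3.0\times10^{-3}$, and hence the last row of Table 1.

At fixed $H$, a transfer of electrons between gap levels changes only $F_d$. Compensation can therefore remove the 1.10 eV band and create absorption near the edge, as proposed in [2], while leaving the band-to-band spectrum unchanged. By (7), all absorption below the host gap, including that part of the exponential tail, has strength at most $\kappa\mu$.

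Theorem 1 also supplies a way to compare doped and undoped crystals without choosing an edge exponent:

$$\hat\delta=\tau\ln\frac{Z(\tau/2)\,Z_0(\tau)}{Z_0(\tau/2)\,Z(\tau)}. \tag{13}$$

Suppose $F(E)=cF_0(E+\delta)$ with $\delta\le E_G-E_r$. Then $Z/Z_0=ce^{\delta/\tau}$, so $\hat\delta=\delta$ exactly, for any edge shape and any calibration factor $c$. For short-range defects, on the other hand, (4) gives

$$|\hat\delta|\le-\tau\ln[(1-\varepsilon_1)(1-\varepsilon_2)],$$

provided that $\varepsilon_{1,2}<1$, where $\varepsilon_{1,2}$ are the values of $7\kappa\mu/(2Z_0)$ for the two windows. A larger measured value would require more defects or another mechanism. The test needs data above the edge, for example from ellipsometry.

Several limitations remain. The theory omits excitons and the dynamics of polarons, and it does not identify the centre responsible for the 1.10 eV band. Long-range electric and strain fields can be included in $H_0$, but their own effect is not bounded here. Table 1 depends on (a)–(c), on the number of perturbed orbitals and on (12), and its limits grow roughly in proportion to $\kappa$. The constants in (6) are too large for numerical use in these crystals.

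## 4. Summary

Short-range defects of any strength and arrangement change the window-averaged integrated absorption of a one-electron insulator by at most $\frac72\kappa\mu$. A displacement of the spectrum is consequently at most linear in their concentration, whatever the type of edge. At a sharp photon energy, the integrated absorption of a host with bounded spectral density changes at most as $\sqrt\kappa$. Both orders are attained.

For KNbO₃, under the stated assumptions, the vacancies in the blue crystal displace the bands by at most 0.005 eV and the indirect spectrum by at most 0.044 eV. The reported narrowing is 0.10 eV. It is more plausibly due to added absorption at the foot of the edge, and formula (13) provides a test of this interpretation.
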